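\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\setJ}{\mathcal{J}}
\newcommand{\setK}{\mathcal{K}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Capacity Pre-Log of Noncoherent SIMO Channels\\
via Parity Checks and Jensen's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morgenshtern \emph{et al.} proved that a noncoherent single-input
multiple-output (SIMO) Rayleigh block-fading channel with $R$ receive
antennas, block-length $L$, and temporal covariance of rank $Q$ has capacity
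pre-log $\min[1-1/L,R(1-Q/L)]$, under a linear independence condition on the
covariance. We give a short, self-contained proof of this theorem. For the
lower bound, parity checks cancel the fading and leave a square linear system
in the reciprocals of the data symbols. One application of Jensen's formula
bounds the expected log-determinant of this system by that of a diagonal
matrix. Both parts of the upper bound follow from a single elementary entropy
inequality. The proof uses no nonlinear change of variables in an entropy
integral, no algebraic geometry, and no earlier capacity result.
\end{abstract}

\section{Introduction}

A receiver that knows the fading coefficients gains no capacity pre-log from
extra antennas when the transmitter has only one. The same holds in the
\emph{noncoherent} setting if the fading is constant over blocks of $L$
symbols, where the pre-log is $1-1/L$ for any number of receive
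antennas~\cite{zheng}. The picture changes in the \emph{correlated
block-fading} model, in which the fading varies inside a block with a
covariance matrix of rank $Q$. One receive antenna then gives
$1-Q/L$~\cite{liang}, while $R$ antennas give
\begin{equation}\label{eq:main}
\chi=\min[1-1/L,\;R(1-Q/L)]
\end{equation}
under a mild condition on the covariance. This is the main theorem of
Morgenshtern, Riegler, Yang, Durisi, Lin, Sturmfels, and
B\"olcskei~\cite{morgenshtern}, which builds on~\cite{riegler,yang}.

The lower bound in~\cite{morgenshtern} comes from the differential entropy
of the noiseless output. It requires showing that a quadratic map is
one-to-one almost everywhere, factorizing its Jacobian determinant, finding a
point where the determinant is nonzero, and proving through Hironaka's
resolution of singularities that its logarithm is integrable. Koliander
\emph{et al.}~\cite{koliander12,koliander14}, working on generic
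multiple-input multiple-output (MIMO) channels, replaced Hironaka's theorem
by a property of subharmonic functions. They kept the nonlinear change of
variables and the Jacobian analysis. Karzand and Zheng~\cite{karzand} gave an
explicit decoder that attains $1-1/L$ when $Q\le R$ and $Q<L$, but their
result for $R<Q$ does not give~\eqref{eq:main} in general. The upper bound
in~\cite{morgenshtern,yang} rests on two further capacity theorems: the
double-logarithmic bound of Lapidoth and Moser~\cite[Thm.~4.2]{lapidoth} and
the constant block-fading result of~\cite{zheng}, reproved in~\cite{yang}
through a singular-value decomposition.

The purpose of this paper is to prove~\eqref{eq:main}, under the hypothesis
of~\cite{morgenshtern}, with none of this machinery. For the lower bound we
estimate the entropy of the \emph{input given the output}. Once the output is
fixed, the reciprocal input symbols satisfy a noisy linear system, so only
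linear changes of variables occur. A rotation that preserves the law of the
output then bounds the expected log-determinant of the system by that of an
explicit diagonal matrix. This one step gives invertibility, integrability,
and the growth rate in the signal-to-noise ratio (SNR). For the upper bound
we prove one inequality and apply it twice.

Several ingredients are borrowed. The passage to reciprocal symbols, the use
of fading vectors annihilated by $Q-1$ rows of the covariance factor, and the
two-part plan of the upper bound are from~\cite{morgenshtern}. Linear
equations in the reciprocals also appear in~\cite{karzand}. Canceling an
unknown signal that lies in a known subspace is the basic device of blind
calibration~\cite{balzano}, where the noiseless identifiability threshold
$R\ge(L-1)/(L-Q)$ is known for generic subspaces~\cite{li}. Jensen's formula
is a one-variable form of the subharmonicity exploited
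in~\cite{koliander12,koliander14}. Lemma~\ref{lem:ub} is a variant of the
duality bounds of~\cite{lapidoth}; see~\cite{ngo} for related bounds with
non-Gaussian block fading. A reduction to a scalar channel by revealing the
direction of the fading is used, for a different model, in~\cite{xiong}. To
our knowledge, the entropy bound based on parity checks and its evaluation by
a rotation (Section~\ref{sec:lb}) are new.

\subsubsection*{Notation}
Vectors and matrices are set in boldface, and $[m:n]=\{m,\dots,n\}$. We write
$g_{<i}$ for $(g_1,\dots,g_{i-1})$ and $\bv z_{\setJ}$ for the subvector of
$\bv z$ indexed by $\setJ$. The norm $\|\cdot\|$ is Euclidean for vectors and
Frobenius for matrices. Logarithms are natural, which does not affect the
pre-log. The symbol $\bigO(1)$ denotes a term that stays bounded as
$\rho\to\infty$, uniformly over the admissible input distributions. Euler's
constant is $\gamma$, so that $\E\log|\xi|^2=-\gamma$ for $\xi\sim\CN(0,1)$.
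The standard properties of differential entropy $h(\cdot)$ and mutual
information $I(\cdot\,;\cdot)$ are used as in~\cite[Chs.~2 and~8]{cover}.

\section{System Model}

In each block the transmitter sends $\bv x\in\C^L$, and the $R$ antennas
observe the columns of the $L\times R$ matrix
\begin{equation}\label{eq:model}
\bv Y=\sqrt\rho\,\diag(\bv x)\bv D\bv S+\bv W .
\end{equation}
Here $\rho$ is the SNR. The deterministic matrix $\bv D\in\C^{L\times Q}$ has
rank $Q\le L$, and its rows $\bv d_1\tp,\dots,\bv d_L\tp$ have unit norm. The
matrices $\bv S=[\bv s_1\cdots\bv s_R]\in\C^{Q\times R}$ and $\bv W$ have
independent $\CN(0,1)$ entries. They are independent of each other and of
$\bv x$, are drawn afresh in each block, and are known to neither terminal.
Entrywise,
\begin{equation}\label{eq:entry}
y_{lr}=\sqrt\rho\,x_l\,\bv d_l\tp\bv s_r+w_{lr}.
\end{equation}
Capacity and pre-log are
\[
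C(\rho)=\frac1L\sup_{\E\|\bv x\|^2\le L}I(\bv x;\bv Y),\qquad
\chi=\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}.
\]

\section{Intuitive Analysis}

Take $L=3$ and $R=Q=2$, with any two rows of $\bv D$ linearly independent.
This section is for motivation only. Send the pilot $x_1=1$ and put
$z_l=1/x_l$. By~\eqref{eq:entry}, $z_ly_{lr}$ equals
$\sqrt\rho\,\bv d_l\tp\bv s_r$ up to noise. Each linear relation among the
rows of $\bv D$ is therefore a \emph{parity check} on the numbers
$z_ly_{lr}$, whatever the fading may be. Use
$\bv d_2=c_{21}\bv d_1+c_{23}\bv d_3$ at the first antenna and
$\bv d_3=c_{31}\bv d_1+c_{32}\bv d_2$ at the second. This gives
\[
\begin{bmatrix}y_{21}&-c_{23}y_{31}\\-c_{32}y_{22}&y_{32}\end{bmatrix}
\begin{bmatrix}z_2\\z_3\end{bmatrix}
-\begin{bmatrix}c_{21}y_{11}\\c_{31}y_{12}\end{bmatrix}=\text{noise}.
\]
The receiver knows the matrix, and the noise power does not grow with $\rho$.
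If the determinant is of order $\rho$, the receiver confines $(z_2,z_3)$ to a
region of volume about $\rho^{-2}$, which suggests $\chi\ge2/3$.

Now remove the noise, and replace $\bv s_1$ and $\bv s_2$ by their
projections onto the lines $\bv d_3\tp\bv s=0$ and $\bv d_2\tp\bv s=0$,
respectively. The matrix becomes diagonal, with determinant of order $\rho$.
What we removed is circularly symmetric and independent of what we kept.
Jensen's formula will show that putting it back cannot decrease the expected
logarithm of the absolute value of the determinant.

\section{The Capacity Pre-Log}

\begin{thm}[{\cite[Thm.~1]{morgenshtern}}]\label{thm:main}
Assume that $\bv D$ has Property~(A), that is, any $Q$ of its rows are
linearly independent. Then the channel~\eqref{eq:model} has pre-log
$\chi=\min[1-1/L,R(1-Q/L)]$.
\end{thm}

Put
\[
n=\min[L-1,\;R(L-Q)].
\]
The theorem follows from the two bounds
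\begin{align}
C(\rho)&\le (n/L)\log\rho+R\log\log\rho+\bigO(1),\label{eq:ub}\\
C(\rho)&\ge (n/L)\log\rho-\bigO(1),\label{eq:lb}
\end{align}
which are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}.

\begin{rem}
Property~(A) is needed only for~\eqref{eq:lb}. The upper bounds
in~\cite{morgenshtern} have a smaller double-logarithmic term
than~\eqref{eq:ub}, or none at all. This term plays no role in the theorem.
Our proof of~\eqref{eq:lb} gives an explicit constant, valid at every SNR;
see~\eqref{eq:explicit}.
\end{rem}

\begin{rem}\label{rem:aprime}
For $R\ge2$, it is noted in~\cite{morgenshtern,riegler} that Property~(A)
need only hold for some submatrix of $\bv D$ consisting of
\[
L'=\min\bigl(\lceil(RQ-1)/(R-1)\rceil,\,L\bigr)
\]
rows. The Appendix derives this extension from our argument.
\end{rem}

\section{Proof of the Upper Bound~\eqref{eq:ub}}\label{sec:ub}

Both parts of the bound come from the following lemma. It says that each
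fading coefficient that cannot be predicted from its predecessors costs one
degree of freedom.

\begin{lem}\label{lem:ub}
Let $\bv g\in\C^N$ have a fixed distribution with finite second moments and
$h(g_1,\dots,g_k)>-\infty$. Let
\[
v_i=\sqrt\rho\,a_ig_i+w_i,\qquad i\in[1:N],
\]
where $\bv a$, $\bv g$, and $\bv w\sim\CN(\bv 0,\bv I_N)$ are independent and
$\E|a_i|^2\le L$ for all $i$. Then, uniformly in the distribution of $\bv a$,
\[
I(\bv a;\bv v)\le(N-k)\log\rho+k\log\log\rho+\bigO(1).
\]
\end{lem}

\begin{IEEEproof}
Let $G=\max_i\E|g_i|^2$. Expand $h(\bv v|\bv a)$ by the chain rule, and
condition its $i$th term further on $(g_{<i},w_{<i})$. Together with $\bv a$,
these determine $v_{<i}$, and $w_{<i}$ is independent of
$(v_i,\bv a,g_{<i})$. Hence
\begin{equation}\label{eq:chain}
I(\bv a;\bv v)\le\sum_{i=1}^N\bigl[h(v_i)-h(v_i|\bv a,g_{<i})\bigr].
\end{equation}
We have $h(v_i)\le\log(\pi e(1+\rho LG))$ and
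$h(v_i|\bv a,g_{<i})\ge h(w_i)=\log(\pi e)$. Each term with $i>k$ is thus at
most $\log\rho+\bigO(1)$.

Now let $i\le k$ and put $\lambda_i=\E\log(1+\rho|a_i|^2)$. The entropies
$h(g_i|g_{<i})$, $i\le k$, are bounded above and have a finite sum, so each
is finite. For a fixed value of $\bv a$, conditioning on $g_i$ or on $w_i$
shows that the entropy of $v_i$ given $g_{<i}$ is at least
\[
\max\bigl[\log(\pi e),\ \log(\rho|a_i|^2)+h(g_i|g_{<i})\bigr].
\]
Since $\max[0,\log t]\ge\log(1+t)-\log2$, averaging over $\bv a$ gives
\begin{equation}\label{eq:cond}
h(v_i|\bv a,g_{<i})\ge\lambda_i-\bigO(1).
\end{equation}
Next, $q(v)=(\epsilon/\pi)(1+|v|^2)^{-1-\epsilon}$ is a probability density
on $\C$ for each $\epsilon>0$. With $\epsilon=1/\log\rho$,
\begin{align}
h(v_i)&\stackrel{(a)}{\le}\log(\pi/\epsilon)
 +(1+\epsilon)\,\E\log(1+|v_i|^2)\nonumber\\
&\stackrel{(b)}{\le}\log(\pi/\epsilon)
 +(1+\epsilon)\bigl(\lambda_i+\log(2+G)\bigr)\nonumber\\
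&\stackrel{(c)}{=}\lambda_i+\log\log\rho+\bigO(1).\label{eq:marg}
\end{align}
Here, (a) is the inequality $h(v_i)\le-\E\log q(v_i)$; (b) follows from
concavity of the logarithm and
$\E[1+|v_i|^2\,|\,\bv a]\le(2+G)(1+\rho|a_i|^2)$; and (c) holds because
$0\le\lambda_i\le\log(1+\rho L)$. By~\eqref{eq:cond} and~\eqref{eq:marg},
each term of~\eqref{eq:chain} with $i\le k$ is at most
$\log\log\rho+\bigO(1)$.
\end{IEEEproof}

\subsection{First part: $\chi\le R(1-Q/L)$}

The $N=RL$ equations~\eqref{eq:entry} have the form required by
Lemma~\ref{lem:ub}, with $\bv a$ made of $R$ copies of $\bv x$ and $\bv g$
listing the entries of $\bv D\bv S$. Choose $Q$ linearly independent rows of
$\bv D$, and list the corresponding $k=RQ$ entries of $\bv D\bv S$ first.
They form a nondegenerate Gaussian vector, so
\begin{equation}\label{eq:ub1}
I(\bv x;\bv Y)\le R(L-Q)\log\rho+RQ\log\log\rho+\bigO(1).
\end{equation}

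\subsection{Second part: $\chi\le1-1/L$}

By spherical symmetry we may write $\bv S=g\bv U$. Here $\bv U$ is uniform on
the sphere $\|\bv U\|=1$, and the independent scalar $g$ has uniform phase
and the modulus of $\|\bv S\|$. The density of $g$ is proportional to
$|g|^{2(RQ-1)}e^{-|g|^2}$. It is bounded, so $h(g)>-\infty$. Consider the
single-antenna channel
\[
\bv v=\sqrt\rho\,g\,\bv x+\bv w,\qquad\bv w\sim\CN(\bv 0,\bv I_L).
\]
Its output can be used to simulate $\bv Y$. Draw $\bv U$ independently and
put $\bv b_l=\bv U\tp\bv d_l$, so that $\|\bv b_l\|\le1$. Take as the
transpose of the $l$th row of $\bv Y$ the vector
\[
v_l\bv b_l+(\bv I_R-\bv b_l\bv b_l\herm)^{1/2}\,\bv w_l',
\]
with fresh independent $\bv w'_l\sim\CN(\bv 0,\bv I_R)$. Given
$(\bv x,g,\bv U)$, these vectors are independent and Gaussian, with mean
$\sqrt\rho\,x_l\bv S\tp\bv d_l$ and covariance $\bv I_R$, as
in~\eqref{eq:entry}. Data processing and Lemma~\ref{lem:ub}, with $N=L$,
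$k=1$, and $g_1=\dots=g_L=g$, now give
\begin{equation}\label{eq:ub2}
I(\bv x;\bv Y)\le I(\bv x;\bv v)\le(L-1)\log\rho+\log\log\rho+\bigO(1).
\end{equation}
Together, \eqref{eq:ub1} and~\eqref{eq:ub2} imply~\eqref{eq:ub}.

\section{Proof of the Lower Bound~\eqref{eq:lb}}\label{sec:lb}

\subsection{Architecture of the proof}

There is nothing to prove if $n=0$, so let $n\ge1$. Step~1 chooses an input
with $n$ data symbols. Step~2 sets up one parity check per data symbol.
Step~3 bounds the determinant of the resulting linear system, and Step~4
converts this bound into mutual information.

The only analytic tool is the following consequence of Jensen's
formula~\cite[Thm.~15.18]{rudin}: every complex polynomial $p$ in one
variable with $p(0)\ne0$ satisfies
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\log|p(e^{\iu\theta})|\,d\theta\ge\log|p(0)|.
\end{equation}
(Factor $p$ and note that the mean of $\log|t-a|$ over the unit circle
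$|t|=1$ is $\log\max[1,|a|]\ge\log|a|$.)

\subsection{Step 1: Choice of input distribution}

Let $\setJ=[2:n+1]$, which is contained in $[1:L]$. For $j\in\setJ$, draw the
$z_j$ independently and uniformly from the annulus $1\le|z|^2\le2$, whose
area is $\pi$. For $l\notin\setJ$, set $z_l=1$. Transmit $x_l=1/z_l$. Then
$1/2\le|x_l|^2\le1$, so the power constraint holds, and
$h(\bv z_{\setJ})=n\log\pi$.

\subsection{Step 2: Canceling the fading}

Since $n\le R(L-Q)$, we can split $\setJ$ into disjoint, possibly empty, sets
$\setJ_1,\dots,\setJ_R$ of size at most $L-Q$. For each $r$, choose
\[
\setK_r\subseteq[2:L]\setminus\setJ_r\quad\text{with}\quad|\setK_r|=Q-1.
\]
This is possible because $L-1-|\setJ_r|\ge Q-1$. By Property~(A), the vectors
$\bv d_i$, $i\in\setK_r\cup\{1\}$, form a basis of $\C^Q$. For $j\in\setJ_r$,
expand $\bv d_j=\sum_ic_{ji}\bv d_i$ in this basis and define
\begin{equation}\label{eq:check}
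\eta_j=z_jy_{jr}-\sum_{i\in\setK_r\cup\{1\}}c_{ji}z_iy_{ir}.
\end{equation}
As $z_ly_{lr}=\sqrt\rho\,\bv d_l\tp\bv s_r+z_lw_{lr}$, the fading terms
cancel and $\eta_j=z_jw_{jr}-\sum_ic_{ji}z_iw_{ir}$. Therefore
\begin{equation}\label{eq:var}
\E|\eta_j|^2\le2\sigma_j^2,\qquad\text{where }
\sigma_j^2=1+\sum_i|c_{ji}|^2.
\end{equation}
In vector form, the $n$ equations~\eqref{eq:check} read
\begin{equation}\label{eq:system}
\boldsymbol\eta=\bv M(\bv Y)\,\bv z_{\setJ}+\bv f(\bv Y),
\end{equation}
where $\bv f(\bv Y)$ collects the terms with $i\notin\setJ$. The
$n\times n$ matrix $\bv M(\bv Y)$ is indexed by $\setJ$ and is linear in
$\bv Y$. Its row $j\in\setJ_r$ has $y_{jr}$ on the diagonal, $-c_{ji}y_{ir}$
in each column $i\in\setK_r\cap\setJ$, and zeros elsewhere.

\subsection{Step 3: Bounding the determinant by a rotation}

For each $r$, choose a unit vector $\bv u_r\in\C^Q$ with
$\bv d_i\tp\bv u_r=0$ for all $i\in\setK_r$. For $j\in\setJ_r$, put
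$\delta_j=|\bv d_j\tp\bv u_r|$. Then $\delta_j>0$, since by Property~(A) the
vectors $\bv d_i$, $i\in\setK_r\cup\{j\}$, span $\C^Q$.

\begin{lem}\label{lem:det}
For every $\rho>0$,
\[
\E\log|\det\bv M(\bv Y)|^2\ge
\sum_{j\in\setJ}\log\frac{\rho\,\delta_j^2}{2e^{\gamma}}.
\]
In particular, $\bv M(\bv Y)$ is invertible almost surely.
\end{lem}

\begin{IEEEproof}
Let $\xi_r=\bv u_r\herm\bv s_r\sim\CN(0,1)$. Write $\bv Y=\bv Y_0+\bv Y_1$,
where $\bv Y_0$ has the entries
$\sqrt\rho\,x_l\,\xi_r\,\bv d_l\tp\bv u_r$. The remainder $\bv Y_1$ is, for
fixed $\bv x$, a linear function of $\bv W$ and the vectors
$\bv s_r-\xi_r\bv u_r$. These are circularly symmetric Gaussian and
independent of $(\bv x,\xi_1,\dots,\xi_R)$. Hence
$\bv Y_0+e^{\iu\theta}\bv Y_1$ has the same distribution as $\bv Y$ for every
$\theta$.

The $(i,r)$ entry of $\bv Y_0$ vanishes for $i\in\setK_r$, so
$\bv M(\bv Y_0)$ is \emph{diagonal}. Thus the random polynomial
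$p(t)=\det\bv M(\bv Y_0+t\bv Y_1)$ satisfies
\[
|p(0)|^2=\prod_{r=1}^R\prod_{j\in\setJ_r}\rho\,|x_j|^2|\xi_r|^2\delta_j^2,
\]
which is positive almost surely. It follows that
\begin{align*}
\E\log|\det\bv M(\bv Y)|^2
&\stackrel{(a)}{=}\E\biggl[\frac1{2\pi}\int_0^{2\pi}
 \log|p(e^{\iu\theta})|^2\,d\theta\biggr]\\
&\stackrel{(b)}{\ge}\E\log|p(0)|^2
\stackrel{(c)}{\ge}\sum_{j\in\setJ}\log\frac{\rho\,\delta_j^2}{2e^\gamma}.
\end{align*}
Here, (a) uses the equality in distribution and Fubini's theorem, which
applies because $\E|\det\bv M(\bv Y)|^2<\infty$ makes the positive part of
the logarithm integrable; (b) is~\eqref{eq:jensen}; and (c) uses
$|x_j|^2\ge1/2$ and $\E\log|\xi_r|^2=-\gamma$.
\end{IEEEproof}

\subsection{Step 4: Bounding the mutual information}

For almost every value of $\bv Y$, \eqref{eq:system} is an invertible affine
map from $\bv z_{\setJ}$ to $\boldsymbol\eta$. Therefore
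\[
h(\boldsymbol\eta|\bv Y)=h(\bv z_{\setJ}|\bv Y)+\E\log|\det\bv M(\bv Y)|^2.
\]
Both terms on the right are finite, the first because $h(\bv z_{\setJ})$ and
$I(\bv x;\bv Y)$ are. Conditioning reduces entropy, and Gaussians maximize it
for a given second moment, so~\eqref{eq:var} gives
$h(\boldsymbol\eta|\bv Y)\le\sum_j\log(2\pi e\sigma_j^2)$. Since $\bv x$ and
$\bv z_{\setJ}$ determine each other, Lemma~\ref{lem:det} yields
\begin{align}
I(\bv x;\bv Y)&=h(\bv z_{\setJ})-h(\bv z_{\setJ}|\bv Y)\nonumber\\
&=n\log\pi-h(\boldsymbol\eta|\bv Y)+\E\log|\det\bv M(\bv Y)|^2\nonumber\\
&\ge n\log\rho-\sum_{j\in\setJ}
 \log\frac{4e^{1+\gamma}\sigma_j^2}{\delta_j^2}.\label{eq:explicit}
\end{align}
The last sum is finite and does not depend on $\rho$. This
proves~\eqref{eq:lb}, and with it Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Conclusions and Future Work}

The SIMO pre-log formula of~\cite{morgenshtern} follows from basic entropy
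inequalities, linear algebra, and Jensen's formula for a polynomial in one
variable. Its two terms have a direct meaning in the proof: each antenna
supplies $L-Q$ parity checks, and at most $L-1$ checks can be used because
one symbol must serve as a pilot.

With several transmit antennas, dividing by the input symbols no longer
isolates the fading, so Step~2 does not carry over as it stands. It would be
interesting to know whether another elimination of the fading leads to an
equally short treatment of the MIMO bounds
in~\cite{koliander12,koliander14}.

\appendix[Proof of Remark~\ref{rem:aprime}]

If $L'=L$, the assumption is Property~(A). Otherwise $L'\ge Q$ and
$R(L'-Q)\ge L'-1$, so that $n=L-1$. Reorder the time slots so that the first
$L'$ rows of $\bv D$ have Property~(A), and apply Steps~1--3 to these slots
alone. This gives $L'-1$ data symbols and checks. Their matrix $\bv M'$
satisfies $\E\log|\det\bv M'|^2\ge(L'-1)\log\rho-\bigO(1)$, where an empty
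determinant equals $1$.

For each $j>L'$, draw $z_j$ independently from the same annulus, send
$x_j=1/z_j$, expand $\bv d_j=\sum_{i=1}^Qc_{ji}\bv d_i$, and add the check
\[
\eta_j=z_jy_{j1}-\sum_{i=1}^Qc_{ji}z_iy_{i1}.
\]
The fading cancels as before, so~\eqref{eq:var} holds. The unknown $z_j$
occurs in no other check. Hence the enlarged matrix is block triangular, with
determinant $\det\bv M'\cdot\prod_{j>L'}y_{j1}$. Given $\bv x$, we have
$y_{j1}\sim\CN(0,1+\rho|x_j|^2)$, and so
$\E\log|y_{j1}|^2\ge\log(\rho/2)-\gamma$. Step~4 now applies with
$\setJ=[2:L]$ and gives~\eqref{eq:lb}.

\end{document}
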